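\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Verts}{{\mathcal V}}
\newcommand{\abs}[1]{{\lvert #1 \rvert}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{On connectivity and affine rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gortler, Gotsman, Liu and
Thurston that generic frameworks of $(d+1)$-connected graphs in $\RR^d$
are neighborhood affinely rigid. The proof consists of one
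differentiation and one dimension count, and quotes nothing beyond basic
algebra. It also yields their stronger statement that almost every
non-symmetric equilibrium stress matrix of such a framework has co-rank
$d+1$.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a network of points in $\RR^d$ in which each point takes a
picture of itself and its neighbors, and each picture suffers its own
unknown affine distortion. If the pictures determine the whole
configuration up to one affine map, the network is called
\emph{neighborhood affinely rigid}. Questions of this kind arise in
registration, sensor localization and manifold
learning~\cite{GGLT,ZZ}. Gortler, Gotsman, Liu and
Thurston~\cite{GGLT} proved that, for generic points, it is enough for
the network to be $(d+1)$-vertex-connected.

Their proof starts from the rubber band theorem of Linial, Lov\'asz and
Wigderson~\cite{LLW}, which in turn rests on Menger's theorem. This
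supplies a special configuration in which all but $d+1$ vertices are
interior to the convex hulls of their neighbors. They perturb that
configuration, build a stress matrix with a prescribed sign pattern, find
its rank by diagonal dominance, and finally carry the rank over to all
generic configurations.

One can also reach the theorem from other substantial results. The
special configuration can be taken from Alfakih~\cite{Alf}, who obtains
it from the orthogonal representation theorem of Lov\'asz, Saks and
Schrijver~\cite{LSS}. Or one can verify the counts in Whiteley's theorem
on scene analysis~\cite{Whi}, which Dewar, Liwski, Lundqvist and
Mohammadi~\cite{DLLM} have recently reproved using derived matroids and
Hall's theorem. A version for directed graphs appears in work on
formation control~\cite{Lin}.

\subsection{Summary of Results}
We prove the theorem directly at the given generic configuration. There
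is no special configuration to construct and no rank to transfer, and we
use no theorem about paths, matchings or convexity.

First we prove a gluing lemma (Lemma~\ref{lem:glue}): if some vertex sets
carry a minimally dependent family of affine relations, then a function
that is affine on each set is affine on their union. This follows by
differentiating with respect to a coordinate of one point.

Next we apply the lemma to a minimally dependent set $U$ of rows of a
stress matrix. A dimension count shows that $U$ has at most $d$ outside
neighbors, and the definition of connectivity finishes the proof
(Proposition~\ref{prop:stress} and Theorem~\ref{thm:main}).

Finally we recover the universal rigidity of squared graphs, and observe
that the same argument proves Whiteley's count for uniform hypergraphs.
These results are all known; our contribution is the proof.

\section{Frameworks and affine relations}

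Throughout, $d\geq 1$ and $\Gamma$ is a graph on a set $\Verts$ of
$v\geq1$ vertices. We write $N[i]$ for the set consisting of the vertex
$i$ and its neighbors, and $N[U]=\bigcup_{i\in U}N[i]$.

\begin{definition}
The graph $\Gamma$ is \emph{$(d+1)$-connected} if it cannot be
disconnected by deleting at most $d$ vertices. (We allow complete graphs
of any size.)
\end{definition}

Since $N[U]\setminus U$ separates $U$ from $\Verts\setminus N[U]$, every
non-empty vertex set $U$ in such a graph satisfies
\begin{equation}\label{eq:conn}
  \abs{N[U]}\leq\abs{U}+d \quad\Longrightarrow\quad N[U]=\Verts.
\end{equation}

\begin{definition}
A \emph{configuration} is a map $p\colon\Verts\to\RR^d$. It is
\emph{generic} if its $dv$ coordinates are algebraically independent
over $\QQ$. The \emph{framework} $(p,\Gamma)$ is \emph{neighborhood
affinely rigid} if the following holds for every configuration $q$: if
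there are affine maps $A_i$ with $q=A_i\circ p$ on $N[i]$ for each
$i\in\Verts$, then there is one affine map $A$ with $q=A\circ p$ on
$\Verts$. Affine maps are allowed to be singular.
\end{definition}

It is convenient to look at one coordinate of $q$ at a time.

\begin{definition}
Fix $p$, and let $S\subseteq\Verts$. A function $f\in\RR^\Verts$ is
\emph{affine on $S$} if there are $g\in\RR^d$ and $b\in\RR$ with
$f(j)=g\cdot p(j)+b$ for all $j\in S$. An \emph{affine relation on $S$}
is a vector $\omega\in\RR^\Verts$ that vanishes outside $S$ and satisfies
\[
  \sum_j\omega(j)=0,\qquad \sum_j\omega(j)\,p(j)=0.
\]
We write $D(S)$ for the space of affine relations on $S$.
\end{definition}

As there are $d+1$ equations,
\begin{equation}\label{eq:dim}
  \dim D(S)\geq\abs{S}-d-1.
\end{equation}
The functions affine on $S$ are spanned by the all-ones vector, the $d$
coordinates of $p$, and the functions vanishing on $S$. By definition
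$D(S)$ is the orthogonal complement of this span, so
\begin{equation}\label{eq:dual}
  f\text{ is affine on }S \quad\Longleftrightarrow\quad f\perp D(S).
\end{equation}

\section{Gluing affine functions}

Call a finite family of vectors \emph{minimally dependent} if it is
linearly dependent and all of its proper subfamilies are independent.
Such a family satisfies just one linear dependence up to scale, and no
coefficient of that dependence is zero.

\begin{lemma}\label{lem:glue}
Let $p$ be generic, and let $(S_i)_{i\in U}$ be subsets of $\Verts$.
Suppose there is a minimally dependent family $(\omega_i)_{i\in U}$ with
$\omega_i\in D(S_i)$. Then every function that is affine on each $S_i$ is
affine on $\bigcup_i S_i$. Equivalently, by \eqref{eq:dual},
\[
  D\Bigl(\bigcup_{i\in U}S_i\Bigr)=\sum_{i\in U}D(S_i).
\]
\end{lemma}

\begin{proof}
Rescale the $\omega_i$ so that $\sum_i\omega_i=0$. Then
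$\sum_i c_i\omega_i=0$ only when the $c_i$ are all equal. Consider the
homogeneous linear system
\begin{equation}\label{eq:system}
  f(j)=g_i\cdot p(j)+b_i \qquad (i\in U,\ j\in S_i)
\end{equation}
in the unknowns $f\in\RR^\Verts$, $g_i\in\RR^d$ and $b_i\in\RR$. We show
that in every solution, $g_i$ and $b_i$ do not depend on $i$.

The coefficients of the system lie in the field $\QQ(p)$ generated by the
coordinates of~$p$. By Gaussian elimination, the solutions with entries
in $\QQ(p)$ span all real solutions, so it suffices to treat one of
these. Since $p$ is generic, $\QQ(p)$ is the field of rational functions
in the coordinates of $p$. Thus \eqref{eq:system} is an identity of
rational functions, and we may differentiate it.

Let $\partial$ be the partial derivative with respect to the $k$th
coordinate of a point $p(u)$, and let $g_{ik}$ be the $k$th entry of
$g_i$. Then
\[
  \partial f(j)=(\partial g_i)\cdot p(j)+\partial b_i+g_{ik}\,\delta_{ju}
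  \qquad (i\in U,\ j\in S_i).
\]
Multiply by $\omega_i(j)$ and sum over $j$. The first two terms on the
right drop out because $\omega_i\in D(S_i)$, leaving
\[
  \langle\omega_i,\partial f\rangle=g_{ik}\,\omega_i(u).
\]
Summing over $i$ gives $0=\sum_i g_{ik}\,\omega_i(u)$. This holds for
every $u$, so $\sum_i g_{ik}\,\omega_i=0$, and $g_{ik}$ does not depend
on $i$. As $k$ was arbitrary, the $g_i$ all equal one vector $g$.

Now \eqref{eq:system} gives $b_i=f(u)-g\cdot p(u)$ whenever
$\omega_i(u)\neq0$. Hence, for every $u$,
\[
  \sum_i b_i\,\omega_i(u)=\bigl(f(u)-g\cdot p(u)\bigr)\sum_i\omega_i(u)=0,
\]
and the $b_i$ are all equal as well.
\end{proof}

\begin{remark}
Pairing a stress with a derivative taken at a generic configuration is an
idea familiar from Connelly's work on global rigidity~\cite{Con}, and
derivations are a classical way to linearize algebraic
independence~\cite{Ing}. The statement of the lemma is close to
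Whiteley's results on liftings of generic pictures~\cite{Whi}; see
Section~\ref{sec:scene}.
\end{remark}

\section{Neighborhood affine rigidity}

We can now prove the main result, which is \cite[Theorem~4]{GGLT}.

\begin{theorem}\label{thm:main}
Every generic framework in $\RR^d$ of a $(d+1)$-connected graph is
neighborhood affinely rigid.
\end{theorem}

As in \cite{GGLT}, we show more: a single affine relation from each
neighborhood is enough to span all the affine relations of $p$.

\begin{definition}
A \emph{non-symmetric equilibrium stress matrix} of $(p,\Gamma)$, or
\emph{stress matrix} for short, is a $\Verts\times\Verts$ matrix $\Omega$
whose $i$th row $\omega_i$ lies in $D(N[i])$ for each $i$. These
matrices form a vector space. A property holds for \emph{almost every}
stress matrix if it holds off the zero set of a non-zero polynomial on
that space.
\end{definition}

\begin{proposition}\label{prop:stress}
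Let $\Gamma$ be $(d+1)$-connected and let $p$ be generic. Then the rows of
almost every stress matrix $\Omega$ of $(p,\Gamma)$ span $D(\Verts)$. In
particular, when $v\geq d+1$, such an $\Omega$ has co-rank $d+1$.
\end{proposition}

\begin{proof}
The Gram determinant of each set of rows is a polynomial on the space of
stress matrices. Discard those that vanish identically, and take any
$\Omega$ at which the product of the others is non-zero. A set of rows
that is dependent in $\Omega$ is then dependent in every stress matrix of
$(p,\Gamma)$.

The $v$ rows of $\Omega$ are orthogonal to the all-ones vector, so they
are dependent. Choose a minimally dependent subfamily
$(\omega_i)_{i\in U}$, and let $R$ be its span, of dimension $\abs{U}-1$.
For each $i\in U$ we have $D(N[i])\subseteq R$, since replacing
$\omega_i$ by a vector of $D(N[i])$ outside $R$ would make the rows in
$U$ independent. Lemma~\ref{lem:glue}, with $S_i=N[i]$, therefore gives
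$D(N[U])=R$. By \eqref{eq:dim},
\begin{equation}\label{eq:count}
  \abs{N[U]}-d-1\leq\dim R=\abs{U}-1.
\end{equation}
Thus $N[U]=\Verts$ by \eqref{eq:conn}, and $R=D(\Verts)$.

By \eqref{eq:dual}, the kernel of $\Omega$ consists of the functions
affine on $\Verts$. When $v\geq d+1$, the generic points $p(j)$ affinely
span $\RR^d$, so this space has dimension $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Omega$ as in Proposition~\ref{prop:stress}, and suppose that
$q=A_i\circ p$ on $N[i]$ for each $i$. Each coordinate of $q$ is affine
on every $N[i]$, so it is orthogonal to every row of $\Omega$, and hence
to $D(\Verts)$. By \eqref{eq:dual} it is affine on $\Verts$. Thus $q$ is
an affine image of $p$.
\end{proof}

\begin{remark}
Choosing a general vector from each of several subspaces, and examining a
minimal dependence among the choices, is a standard device in the
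linear-algebraic treatment of transversals; compare Edmonds~\cite{Edm}
and Lov\'asz~\cite{Lov}. Here Lemma~\ref{lem:glue} turns that dependence
into a bound on a number of vertices.
\end{remark}

\section{Applications}

\subsection{Universal rigidity}
The squared graph $\Gamma^2$ joins two vertices when they lie in a common
set $N[i]$. A framework is \emph{universally rigid} if every framework of
the same graph with the same edge lengths, in any dimension, has the same
distances between all pairs of vertices. For completeness we derive the
following corollary, along the lines of \cite{GGLT}.

\begin{corollary}
Let $\Gamma$ be $(d+1)$-connected and let $p$ be generic in $\RR^d$. Then
$(p,\Gamma^2)$ is universally rigid.
\end{corollary}

\begin{proof}
If some $N[i]$ equals $\Verts$, then $\Gamma^2$ is complete and we are
done. Otherwise \eqref{eq:conn} gives $\abs{N[i]}\geq d+2$ for all $i$.
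Let $q\colon\Verts\to\RR^{d'}$ give $\Gamma^2$ the same edge lengths
as~$p$. On each $N[i]$ the two configurations are congruent, so each
coordinate of $q$ is affine on each $N[i]$. As in the proof of
Theorem~\ref{thm:main}, $q=A\circ p$ for an affine map
$A\colon\RR^d\to\RR^{d'}$. This map preserves the edge lengths of the
non-degenerate simplex formed by $d+1$ points of one neighborhood, so it
preserves all distances.
\end{proof}

\subsection{Scene analysis}\label{sec:scene}
Connectivity entered the proof of Proposition~\ref{prop:stress} only
after \eqref{eq:count}. The argument up to that point proves Whiteley's
independence criterion~\cite{Whi}, in the form given in
\cite[Theorem~2.9]{DLLM}.

\begin{corollary}
Let $p$ be generic in $\RR^d$, let $S_1,\dots,S_m$ be sets of $d+2$
vertices, and let $\omega_i$ span the line $D(S_i)$. Then
$\omega_1,\dots,\omega_m$ are independent if and only if
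$\abs{\bigcup_{i\in U}S_i}\geq\abs{U}+d+1$ for every non-empty
$U\subseteq\{1,\dots,m\}$.
\end{corollary}

\begin{proof}
For non-empty $U$, put $S=\bigcup_{i\in U}S_i$. The vectors
$(\omega_i)_{i\in U}$ lie in $D(S)$, which has dimension $\abs{S}-d-1$,
so the count is necessary. Conversely, if the $\omega_i$ are dependent,
let $U$ index a minimally dependent subfamily. By Lemma~\ref{lem:glue}
this subfamily spans $D(S)$. Hence $\abs{S}-d-1=\abs{U}-1$, and the count
fails for $U$.
\end{proof}

\end{document}
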